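# A short proof of Voll's formula for nodal Pfaffians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Voll computed the local normal zeta functions of class-2 nilpotent groups whose Pfaffian is a plane curve without lines, having only rational nodes with rational tangents. We give a short, self-contained proof. The map $H\mapsto pH$ on finite subgroups of the dual of the centre yields three linear equations. Their only geometric term is evaluated by Hensel's lemma, and one identity gives the answer at both kinds of node. The rationality hypotheses turn out to be unnecessary. We also correct two misprints in the original formula.

## 1. Introduction

### Setting

Let $G$ be a group with a central subgroup $Z\cong\mathbb Z^3$ such that $G/Z\cong\mathbb Z^d$, where $d=2r$. This includes the setting of [V3], where $Z=G'=Z(G)$.

The commutator map $\mathbb Z^d\times\mathbb Z^d\to\mathbb Z^3$ is given by three alternating integer matrices $M_1,M_2,M_3$. Put
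$$M(y)=y_1M_1+y_2M_2+y_3M_3,\qquad f=\operatorname{Pf}M(y),\qquad C=\{f=0\}\subset\mathbb P^2 .$$
Call $C$ *nodal* if $f$ is non-zero and square-free and all singular points of $C$ over $\overline{\mathbb Q}$ are nodes (ordinary double points).

For a prime $p$, let $\zeta^\triangleleft_{G,p}(s)=\sum_N|G:N|^{-s}$, summed over the normal subgroups of $p$-power index. Let $\zeta_{\mathbb Z_p^d}(s)$ be the same series for the group $\mathbb Z^d$, and let $\zeta_p(s)=(1-p^{-s})^{-1}$. The quantity to be computed is
$$A_p=\frac{\zeta^\triangleleft_{G,p}(s)}{\zeta_{\mathbb Z_p^d}(s)\,\zeta_p((d+3)s-3d)} .$$

All series are formal power series in $t=p^{-s}$. We use the monomials
$$w_\delta=p^dt^{\,d+1-2\delta},\qquad z=pw_1,\qquad x=p^{2d}t^{\,d+2}.$$
In this notation, the four functions $W_i(p,t)$ displayed in [V3, Theorem 2] are
$$W_1=\frac{1+(p+1)(w_0+x)+pw_0x}{(1-p^2w_0)(1-p^2x)},\qquad
W_2=\frac{(1-t^2)\,w_1\,(1+px)}{(1-z)(1-p^2w_0)(1-p^2x)},$$
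$$W_3=W_2\,\frac{(t^{-2}-1)(1+z)}{1-w_2},\qquad W_4=W_2\,\frac{1-pz}{1-z}.$$

Let $\overline C$ be the reduction of $C$ modulo $p$. Let $c_p$ be the number of $\mathbb F_p$-points on its normalisation, that is, on the smooth models of its components. This is $\sum_i c_{p,i}$ in [V3]. Let $n_p^{(k)}$ be the number of nodes $P\in\overline C(\mathbb F_p)$ at which $M(P)$ has corank $2k$.

**Theorem A** (Voll [V3, Theorem 2], misprints corrected). *Suppose that $C$ is nodal and contains no line, and that its nodes and their tangents are rational. Then for almost all $p$,*
$$A_p=W_1+c_pW_2-n_p^{(1)}W_4+n_p^{(2)}W_3 .$$

In the arXiv text of [V3] the last two terms read $n_p^{(1)}W_3+n_p^{(2)}W_4$. The two closed forms have been interchanged there, and a sign has been lost. Section 6 shows by example that both corrections are necessary.

### Previous work

These zeta functions were introduced by Grunewald, Segal and Smith [GSS]. Du Sautoy [dS] found the first example governed by an elliptic curve. Voll treated smooth Pfaffians without lines in [V1, V2] and nodal curves in [V3]. Paajanen [P] allowed linear subspaces on smooth Pfaffians. Voll [V4] proved local functional equations in class 2 in general.

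The only proof of Theorem A that I know is the original one, and its method is still used in later work such as [L]. After a lemma of [GSS], it has four ingredients:

1. a parametrisation of the vertices of a Bruhat–Tits building by cosets, with associated systems of congruences [V1];
2. a count of lattices by flag type, Igusa's rational functions, and a factorisation result [V2];
3. local normal forms for the matrix-valued function $M$ near a smooth point and near each kind of node;
4. subdivisions of a three-dimensional cone into four and six pieces, followed by substitution into ten generating functions and simplification of the sums.

### What is new

We replace ingredients 1 and 2 by the three linear equations (2), and ingredient 3 by the single inequality in (5). Ingredient 4 is replaced by geometric series and one identity, (10), which serves both kinds of node.

No result from the papers above is assumed. We use only duality for finite abelian groups, elementary divisors of an alternating matrix over $\mathbb Z_p$, Hensel's lemma, and the Nullstellensatz to discard finitely many primes.

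The argument also proves more. Call $p$ *good* if the following two conditions hold.

* **(G1)** $f \bmod p$ is not divisible by a linear form over $\mathbb F_p$. In particular, it is non-zero.
* **(G2)** Every singular point $P\in\overline C(\mathbb F_p)$ is a node, and is the reduction of a singular point $\widetilde P\in C(\mathbb Q_p)$ with $\operatorname{rank}M(\widetilde P)=\operatorname{rank}M(P)$.

For a node $P\in\overline C(\mathbb F_p)$, put $\varepsilon_P=1$ if its tangents are defined over $\mathbb F_p$, and $\varepsilon_P=-1$ otherwise. We shall see that $M(P)$ has corank 2 or 4. Put $a_P=pz$ in the first case and $a_P=t^{-2}$ in the second.

**Theorem B.** *For every good prime $p$,*
$$A_p=W_1+W_2\left(c_p+\sum_{\text{nodes }P\in\overline C(\mathbb F_p)}\frac{(a_P-\varepsilon_P)(1+\varepsilon_Pz)}{1-a_Pz/p}\right).$$
*If $C$ is nodal and contains no line over $\overline{\mathbb Q}$, then almost all primes are good.*

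Several ideas are borrowed. Lemma 1 is a dual form of [GSS, Lemma 6.1]. Counting subgroups $H$ through the layers $p^iH$ is the classical route to Birkhoff's formula [B]. The inequality in (5) is a quantitative form of [V3, Lemma 1]. Rescaling at a singular point before applying Hensel's lemma is standard for Igusa's local zeta functions [I].

## 2. A sum over finite abelian groups

Let $D=\mathbb Q_p/\mathbb Z_p$. For a finite subgroup $H\le D^3$, let $M(H)\le D^d$ be the subgroup generated by the columns of all $M(h)$ with $h\in H$. Define
$$\omega(H)=|H|^{d-s}\,|M(H)|^{-s},\qquad T=\sum_H\omega(H).$$

**Lemma 1.** $\zeta^\triangleleft_{G,p}(s)=\zeta_{\mathbb Z_p^d}(s)\,T$.

*Proof.* To a subgroup $N$ of $p$-power index attach $\Lambda=N\cap Z$ and $U=NZ$. Then $N$ is normal if and only if $[U,G]\le\Lambda$, that is, if and only if $U/Z$ lies in
$$X(\Lambda)=\{\xi\in\mathbb Z^d:[\xi,\mathbb Z^d]\subseteq\Lambda\}.$$

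Fix such a pair $(\Lambda,U)$. The group $U/\Lambda$ is abelian, so it is isomorphic to $Z/\Lambda\times\mathbb Z^d$. The possible $N/\Lambda$ are the complements of $Z/\Lambda$, and there are $|Z:\Lambda|^d$ of them. Each such $N$ has index $|G:U|\,|Z:\Lambda|$. Summing over $U/Z\le X(\Lambda)\cong\mathbb Z^d$ gives
$$\zeta^\triangleleft_{G,p}(s)=\zeta_{\mathbb Z_p^d}(s)\sum_\Lambda|Z:\Lambda|^{d-s}\,|\mathbb Z^d:X(\Lambda)|^{-s}.$$

The subgroups $\Lambda\le Z$ of $p$-power index correspond bijectively to their annihilators, the finite subgroups $H\le\operatorname{Hom}(Z,D)=D^3$. Here $|Z:\Lambda|=|H|$. Moreover, $\xi\in X(\Lambda)$ if and only if $\xi^{\mathsf T}M(h)=0$ for all $h\in H$. So $X(\Lambda)$ is the annihilator of $M(H)$, and its index is $|M(H)|$. ∎

## 3. Three linear equations

In Sections 3 and 4 the prime $p$ is good. For a finite abelian $p$-group $B$, write $\operatorname{rk}B=\dim_{\mathbb F_p}B/pB$. Since $|B|=p^{\operatorname{rk}B}|pB|$ and $M(pH)=pM(H)$, we have
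$$\omega(H)=(p^dt)^{\operatorname{rk}H}\;t^{\operatorname{rk}M(H)}\;\omega(pH).\tag{1}$$
We will sum (1) over all $H$ of a given rank. This needs two observations.

**If $\operatorname{rk}H\ge2$, then $\operatorname{rk}M(H)=d$.** Such an $H$ contains $\alpha/p$ and $\alpha'/p$, with $\alpha,\alpha'\in\mathbb Z^3$ independent modulo $p$. It suffices to show that the columns of $M(\alpha)$ and $M(\alpha')$ together span $\mathbb F_p^d$. If they did not, a non-zero row vector would kill both matrices modulo $p$. Then $f(\lambda\alpha+\lambda'\alpha')$ would be zero in $\mathbb F_p[\lambda,\lambda']$, contradicting (G1).

**The fibres of $H\mapsto pH$.** Fix a finite $K\le D^3$. If $pH=K$, then $K\le H\le p^{-1}K$ and $\operatorname{rk}H=\dim H/K$. Multiplication by $p$ induces a surjection
$$\mathbb F_p^3\cong p^{-1}K/K\longrightarrow K/pK,$$
and an intermediate group $H$ satisfies $pH=K$ exactly when $H/K$ maps onto $K/pK$. Counting such subspaces of $\mathbb F_p^3$ gives the number of $H$ with $pH=K$:

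| | $\operatorname{rk}K=0$ | $\operatorname{rk}K=1$ | $\operatorname{rk}K=2$ | $\operatorname{rk}K=3$ |
|---|---|---|---|---|
| $\operatorname{rk}H=1$ | $p^2+p+1$ | $p^2$ | $0$ | $0$ |
| $\operatorname{rk}H=2$ | $p^2+p+1$ | $p^2+p$ | $p^2$ | $0$ |
| $\operatorname{rk}H=3$ | $1$ | $1$ | $1$ | $1$ |

Let $T_i=\sum_{\operatorname{rk}H=i}\omega(H)$, so that $T=1+T_1+T_2+T_3$. For $H$ of rank 1, write $\operatorname{rk}M(H)=d-2\delta(H)$. Then (1) reads $t^{2\delta(H)}\omega(H)=w_0\,\omega(pH)$. Put
$$E=\sum_{\operatorname{rk}H=1}\bigl(1-t^{2\delta(H)}\bigr)\,\omega(H).$$
Summing (1) along each row of the table gives
$$\begin{aligned}
T_1-E&=w_0\bigl(p^2+p+1+p^2T_1\bigr),\\
T_2&=x\bigl(p^2+p+1+(p^2+p)T_1+p^2T_2\bigr),\\
T_3&=p^{3d}t^{d+3}\,T.
\end{aligned}\tag{2}$$

By Lemma 1 and the third equation, $A_p=(1-p^{3d}t^{d+3})T=1+T_1+T_2$. The other two equations then give
$$(1-p^2x)A_p=1+(p+1)x+(1+px)T_1,\qquad (1-p^2w_0)T_1=(p^2+p+1)w_0+E.$$
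Eliminating $T_1$, we obtain
$$A_p=W_1+\frac{(1+px)\,E}{(1-p^2w_0)(1-p^2x)}=W_1+W_2\,\frac{E}{(1-t^2)\sigma},\tag{3}$$
where
$$\sigma=\sum_{m\ge1}p^{m-1}w_1^m=\frac{w_1}{1-z}.$$

## 4. Evaluation of $E$

The cyclic subgroups of order $p^n$ are the groups $H=\langle\alpha/p^n\rangle$, one for each point of $\mathbb P^2(\mathbb Z/p^n)$. Here $\alpha\in\mathbb Z_p^3$ is *primitive*, meaning non-zero modulo $p$.

In a suitable basis of $\mathbb Z_p^d$, the alternating matrix $M(\alpha)$ is block diagonal with blocks
$$\begin{pmatrix}0&p^{e_i}\\-p^{e_i}&0\end{pmatrix},\qquad \infty\ge e_1\ge\dots\ge e_r\ge0,$$
where $p^\infty=0$. Therefore
$$\delta(H)=\#\{i:e_i\ge n\},\qquad \omega(H)=w_{\delta(H)}\,\omega(pH).\tag{4}$$

Let $v$ be the $p$-adic valuation, extended to vectors by taking the minimum. Then
$$e_1+\dots+e_r=v(f(\alpha)),\qquad e_2+\dots+e_r\le v(\nabla f(\alpha)).\tag{5}$$
The equality holds because a change of basis multiplies the Pfaffian by a unit. For the inequality, note that $\partial_kf(\alpha)$ is the coefficient of $\tau$ in $\operatorname{Pf}(M(\alpha)+\tau M_k)$. In the new basis this is a $\mathbb Z_p$-linear combination of the products $\prod_{i\ne l}p^{e_i}$, each of which is divisible by $p^{e_2+\dots+e_r}$.

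For $P\in\mathbb P^2(\mathbb F_p)$, let $E_P$ be the part of $E$ coming from those $\alpha$ that reduce to $P$. Put $\mu_P=E_P/((1-t^2)\sigma)$, so that (3) becomes
$$A_p=W_1+W_2\sum_P\mu_P.\tag{6}$$

If $P\notin\overline C$, then all $e_i$ vanish and $\mu_P=0$.

If $M(P)$ has corank 2, then $e_2=0$ and $e_1=v(f(\alpha))$. By (4), $H$ contributes $(1-t^2)w_1^n$ to $E_P$ if $p^n\mid f(\alpha)$, and nothing otherwise. So in corank 2,
$$\mu_P=\sigma^{-1}\sum_{n\ge1}N_n\,w_1^n,\tag{7}$$
where $N_n$ is the number of zeros of $f$ in $\mathbb P^2(\mathbb Z/p^n)$ above $P$.

We use Hensel's lemma in the following form. A zero modulo $p$ of a polynomial in two variables over $\mathbb Z_p$, at which the gradient is non-zero modulo $p$, lifts to exactly $p^{m-1}$ zeros modulo $p^m$.

### Smooth points

At a smooth point $P$ of $\overline C$, (5) gives $e_2=0$, so the corank is 2. By Hensel's lemma $N_n=p^{n-1}$. Hence $\mu_P=1$.

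### Nodes

Let $P$ be a node and write $\varepsilon=\varepsilon_P$. Let $b=1+\varepsilon$, the number of its tangents defined over $\mathbb F_p$. Choose coordinates over $\mathbb Z_p$ in which the point $\widetilde P$ of (G2) is $(0:0:1)$. Then
$$f(y_1,y_2,1)=Q(y_1,y_2)+\text{terms of higher degree},$$
where $Q$ is a quadratic form with unit discriminant.

The points of $\mathbb P^2(\mathbb Z/p^n)$ above $P$ are $(0,0,1)$ and the points
$$\alpha=(p^j\beta,1),\qquad 1\le j<n,\quad \beta\in\mathbb Z_p^2\text{ primitive and taken modulo }p^{n-j}.$$
We have $f(p^j\beta,1)=p^{2j}g_j(\beta)$ for a polynomial $g_j\equiv Q\pmod p$.

On $\mathbb F_p^2\setminus\{0\}$ the form $Q$ has $b(p-1)$ zeros, and its gradient never vanishes. Hence, for all $j,m\ge1$ and all primitive $\beta$,
$$g_j\text{ has }b(p-1)p^{m-1}\text{ primitive zeros modulo }p^m,\qquad v\bigl(\nabla f(p^j\beta,1)\bigr)\le j.\tag{8}$$
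For $j=1$, (5) and (8) give $e_2+\dots+e_r\le1$. So $M(P)$ has corank 2 or 4.

We claim that in both cases
$$\mu_P=\frac{(1+a)(1-z)+b(p-1)\rho}{1-\rho},\qquad\text{where } a=a_P,\quad\rho=az/p.\tag{9}$$

**Corank 2** (here $a=pz$ and $\rho=z^2$). The $p^{2\lfloor n/2\rfloor}$ points congruent to $(0,0,1)$ modulo $p^{\lceil n/2\rceil}$ are all zeros of $f$ modulo $p^n$.

Every other point has $n=2j+m$ with $m\ge1$, and is a zero exactly when $p^m\mid g_j(\beta)$. Since $\beta$ is taken modulo $p^{j+m}$, (8) gives $p^{2j}\,b(p-1)p^{m-1}$ such zeros. Thus
$$\sum_{n\ge1}N_nw_1^n=\frac{w_1(1+pz)}{1-z^2}+b(p-1)\,\sigma\,\frac{z^2}{1-z^2}.$$
By (7), this gives (9).

**Corank 4** (here $a=t^{-2}$ and $\rho=w_2$). All $e_i$ with $i\ge3$ vanish. At $(0,0,1)$ we have $e_1=e_2=\infty$, by (G2). By (4), the corresponding group of order $p^n$ contributes $(1-t^4)w_2^n$ to $E_P$.

At $\alpha=(p^j\beta,1)$ we have $M(\alpha)\equiv M(0,0,1)\pmod{p^j}$, so $e_2\ge j$. Now (5) and (8) force
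$$e_2=j,\qquad e_1=j+v(g_j(\beta)).$$
Write $n=j+m$. By (4), $H$ contributes $(1-t^2)w_2^jw_1^m$ if $p^m\mid g_j(\beta)$, and nothing otherwise. By (8),
$$E_P=(1-t^4)\frac{w_2}{1-w_2}+(1-t^2)\,b(p-1)\,\sigma\,\frac{w_2}{1-w_2}.$$
Since $w_2/\sigma=t^{-2}(1-z)$, this again gives (9).

### Conclusion

Since $p\rho=az$, $b=1+\varepsilon$ and $\varepsilon^2=1$, formula (9) yields
$$\mu_P-b=\frac{(1+a)(1-z)-(1+\varepsilon)(1-az)}{1-\rho}=\frac{(a-\varepsilon)(1+\varepsilon z)}{1-az/p}.\tag{10}$$

The normalisation of $\overline C$ has one $\mathbb F_p$-point above each smooth $\mathbb F_p$-point, and $b$ above each $\mathbb F_p$-rational node. So $\sum_P\mu_P$ equals $c_p$ plus the sum of (10) over the nodes. Together with (6), this proves the formula in Theorem B.

## 5. Good primes, and Theorem A

Suppose that $C$ is nodal and contains no line over $\overline{\mathbb Q}$. Let $P_1,\dots,P_k$ be its singular points. The following statements hold over $\overline{\mathbb Q}$:

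* $f$ has no linear factor;
* the $P_i$ are distinct nodes, and there is no other singular point;
* each $M(P_i)$ has a specified rank.

Together they amount to finitely many equations, inequations, and assertions that a polynomial system has no solution, all over a number field. By the Nullstellensatz they remain true over $\overline{\mathbb F}_p$ for almost all $p$.

For these $p$, condition (G1) holds, and reduction is a rank-preserving bijection from the singular points over $\overline{\mathbb Q}_p$ to those over $\overline{\mathbb F}_p$. This bijection is Galois-equivariant, so the singular point above an $\mathbb F_p$-rational node is $\mathbb Q_p$-rational. This gives (G2) and completes the proof of Theorem B. ∎

*Proof of Theorem A.* It does not matter whether "no line" is read over $\mathbb Q$ or over $\overline{\mathbb Q}$: an irrational line in $C$ would meet a conjugate line in a node with an irrational tangent. So Theorem B applies, and for almost all $p$ every $\varepsilon_P$ equals 1. Nodes of corank 2 and 4 then contribute, respectively,
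$$W_2\,\frac{(pz-1)(1+z)}{1-z^2}=-W_4\qquad\text{and}\qquad W_2\,\frac{(t^{-2}-1)(1+z)}{1-w_2}=W_3 .\qquad∎$$

## 6. Remarks

**The corrections are necessary.** Take $d=6$ and
$$M=\begin{pmatrix}0&R\\-R^{\mathsf T}&0\end{pmatrix},\qquad R=\begin{pmatrix}y_1&y_2&0\\0&y_1+y_3&y_2\\-y_3&0&y_1\end{pmatrix}.$$
Then $C$ is the cubic $y_2^2y_3=y_1^2(y_1+y_3)$. Its only singularity is the node $(0:0:1)$, which has rational tangents and corank 2. For odd $p$ we have $c_p=p+1$ and $|\overline C(\mathbb F_p)|=p$, and $M$ has rank 4 at each of these $p$ points.

A group $\langle\alpha/p\rangle$ has weight $p^6t^5$ if $\alpha$ lies on $\overline C$, and $p^6t^7$ otherwise. All larger groups have weight divisible by $t^6$. So Lemma 1 alone gives
$$A_p=1+p^7t^5+O(t^6).$$
This agrees with $W_1+(p+1)W_2-W_4$. The printed expression $W_1+(p+1)W_2+W_3$ contains the spurious term $p^6t^3$. Interchanging $W_3$ and $W_4$ without changing the sign would give $(p+2)p^6$ as the coefficient of $t^5$.

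**The functional equation is unaffected.** Under $(p,t)\mapsto(p^{-1},t^{-1})$, the functions $W_1$, $W_2$ and the expression (10) are multiplied by $p^3$, $p^4$ and $p^{-1}$, respectively. So each node term is multiplied by $p^3$, as required in [V3, Corollary 1].

**Irrational tangents.** The two groups given as examples in [V3] have Pfaffian curve $y_2^2y_3=y_1^2(y_1-y_3)$. Its tangent cone at the node is $y_1^2+y_2^2=0$, so these groups fall outside Theorem A. Theorem B covers them, with $\varepsilon_P=\left(\frac{-1}{p}\right)$.
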